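# Consistency in structure learning without sparsity or strong faithfulness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-dimensional consistency results for the PC algorithm and for greedy equivalence search assume a sparse graph and strong faithfulness. The second assumption is known to fail for most edge weights. We show that neither assumption is needed to learn a linear Gaussian Bayesian network with random weights. We propose greedy sink elimination (GSE) and prove that it recovers the Markov equivalence class of any DAG on $p$ nodes, with sample size and running time polynomial in $p$, $2^k$ and a scale parameter. Here $k$ is the largest in-degree of a node that has a parent which is a child of all its other parents. Triangle-free graphs have $k\le 1$. Deleting each edge of an arbitrary DAG with a fixed probability gives $k=O(\log p)$. In particular, Erdős–Rényi DAGs of any density bounded away from one can be learned in polynomial time from polynomially many observations. For bounded average degree, polylogarithmically many suffice. We also show that exponential dependence on $k$ is unavoidable, and that the PC algorithm can need exponentially many observations when $k=2$.

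**Keywords:** Bayesian network, directed acyclic graph (DAG), linear structural equation model, structure learning, strong faithfulness, smoothed analysis, consistency.

## 1. Introduction

A Bayesian network describes a joint distribution through a directed acyclic graph (DAG) and the law of each variable given its parents. Conditional independence relations determine the DAG only up to Markov equivalence, and an equivalence class is represented by a completed partially directed acyclic graph (CPDAG). Structure learning is the problem of estimating this CPDAG from observational data.

Kalisch and Bühlmann [2007] proved high-dimensional consistency of the constraint-based PC algorithm [Spirtes et al., 2000]. Nandy, Hauser and Maathuis [2018] did the same for the score-based greedy equivalence search (GES) of Chickering [2002] and for their hybrid method ARGES. These results assume that the graph is sparse. They also assume *strong faithfulness*: every nonzero partial correlation up to a certain order exceeds a bound that is large compared to $n^{-1/2}$. The results for (AR)GES further assume that the search path stays sparse.

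Uhler et al. [2013] showed that strong faithfulness fails for most edge weights, already for trees, cycles and bipartite graphs. The global optimum of the $\ell_0$-penalized likelihood can be analyzed under a permutation beta-min condition instead [van de Geer and Bühlmann, 2013]. However, as Nandy et al. point out, there is then no guarantee that a greedy search finds it. Later high-dimensional results for local search keep assumptions of a similar kind [Solus et al., 2021, Zhou and Chang, 2023]. Polynomial guarantees without faithfulness are available when the error variances are equal or suitably related [Ghoshal and Honorio, 2018, Chen et al., 2019].

Less is known for dense graphs. The greedy ancestral search (GAS) of Franquesa Monés et al. [2026] needs $p^{O(s)}$ answers from a conditional independence oracle, where $s$ is the size of the largest undirected clique of the CPDAG. This does not bound the sample size. Searches over orderings perform well on simulated dense graphs with random weights [Lam et al., 2022, Andrews et al., 2023], but we know of no finite-sample theory for this regime.

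**Table 1.** Summary of guarantees. Question marks indicate that we know of no result.

| | polynomial time without sparsity | sample size bound without strong faithfulness |
|---|---|---|
| PC | ✗ | ✗ |
| GES, ARGES | ? | ? |
| $\ell_0$-penalized optimum | ? | ✓ (sparse graphs) |
| GAS | ✓ (bounded $s$) | ? |
| GSE | ✓ ($k=O(\log p)$) | ✓ (random weights) |

This leaves a basic question open. Does the failure of strong faithfulness make typical networks hard to learn, or only hard for particular algorithms? In this paper, we show that the latter is the case for a wide class of graphs.

We fix an arbitrary DAG and draw its weights independently from distributions with bounded densities. This covers the uniform weights of Uhler et al. [2013], and also small random perturbations of arbitrary weights, as in smoothed analysis [Spielman and Teng, 2004]. The cost of our algorithm is exponential only in a new graph parameter, the *nesting degree* $k$. This parameter is logarithmic in $p$ for random graphs with independent edges whose probabilities are bounded away from one. To the best of our knowledge, these are the first polynomial bounds on both time and sample size for learning the CPDAG of a dense Gaussian network with unrelated error variances.

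GSE removes one node at a time from the conditional independence graph, and two of its ingredients are known. Squires et al. [2020] use the disappearance of an edge after marginalizing a node as evidence that the node is a sink. Mokhtarian et al. [2021] recognize removable nodes by an exhaustive search in their neighborhoods, at a cost exponential in the maximum in-degree. We add two ingredients. The first is a graphical theorem showing that at most $2p+1$ marginalizations reveal a sink, unless some sink has at most $k$ parents. The second is a proof that all nonzero partial correlations on which the algorithm relies are polynomially large.

The paper is organized as follows. Section 2 fixes terminology. Section 3 gives an example in which the PC algorithm needs exponentially many observations. Section 4 presents GSE and its soundness. Section 5 contains the consistency results and a lower bound, and Section 6 discusses limitations. All proofs are in the appendix.

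## 2. Preliminaries

### 2.1. Graph terminology

For a node $v$ of a DAG $\mathcal G$, let $\mathrm{Pa}(v)$ be its parents and $\mathrm{Fa}(v)=\mathrm{Pa}(v)\cup\{v\}$ its *family*. A *sink* is a node without children. The subgraph induced by a set $A$ is $\mathcal G[A]$. The *moral graph* $\mathcal G^m$ joins two nodes if they lie in a common family.

In an undirected graph, $N(v)$ is the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. For a DAG, this notation refers to the moral graph. A set of nodes is *independent* if no two of its members are adjacent. A node $v$ is *simplicial* if $N[v]$ is a clique. Adjacent simplicial nodes $u,v$ satisfy $N[u]=N[v]$. A sink $y$ is simplicial with $N[y]=\mathrm{Fa}(y)$, and two sinks are never adjacent in the moral graph.

### 2.2. Bayesian network terminology

We use d-separation and its characterization by moral graphs of ancestral sets [Lauritzen, 1996]. Two DAGs are Markov equivalent if and only if they have the same skeleton and v-structures. An edge $u\to w$ is *covered* if $\mathrm{Pa}(w)=\mathrm{Fa}(u)$. Reversing a covered edge gives a Markov equivalent DAG [Chickering, 1995].

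The true DAG $\mathcal G_0$ has node set $V=\{1,\dots,p\}$, with $p\ge2$, and CPDAG $\mathcal C_0$. We observe $n$ i.i.d. copies of the linear structural equation model
$$X_v=\sum_{u\in \mathrm{Pa}(v)}\beta_{vu}X_u+\sigma_v\epsilon_v,\qquad v\in V,$$
where the $\epsilon_v$ are independent standard Gaussian variables.

Let $\Sigma$ be the covariance matrix given the weights. For $D\subseteq V$, put $\Theta^D=(\Sigma_{DD})^{-1}$. The partial correlation of $a,b\in D$ given the rest of $D$ is
$$\rho^D_{ab}=-\Theta^D_{ab}\big/(\Theta^D_{aa}\Theta^D_{bb})^{1/2}.$$
Its sample version $\hat\rho^D_{ab}$ is computed from the uncentered sample covariance matrix $\hat\Sigma$. The *conditional independence graph* (CIG) joins $a$ and $b$ if $\Theta^V_{ab}\neq0$. It equals $\mathcal G_0^m$ for almost all weights.

## 3. Inconsistency of the PC algorithm with random weights

**Example 1.** Let $\mathcal G_0$ consist of the edge $1\to2$ and the edges $1\to j\leftarrow 2$ for $j=3,\dots,p$. Let all $\sigma_v=1$, and draw the weights independently and uniformly from $[-1,1]$. For $D=\{1,2\}\cup S$,
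$$\Theta^D_{12}=-\beta_{21}+\sum_{j\in S}\beta_{j1}\beta_{j2}.$$
For a fixed $S$, this is rarely small. But the PC algorithm examines all $2^{p-2}$ sets before it keeps the edge between $1$ and $2$.

**Proposition 3.1.** *There is a $\gamma>0$ for which the following holds in Example 1. With probability tending to one, $|\rho^D_{12}|\le e^{-\gamma p}$ for some $D$. If $p+2\le n\le e^{\gamma p}$, then the PC algorithm with partial correlation tests of level $\alpha$, and no limit on the size of conditioning sets, finds the true skeleton with probability at most $\alpha+o(1)$.*

Thus an algorithm for this setting should rely on few partial correlations. It should also avoid dependences that are carried only by long paths, since these can be exponentially weak without any cancellation.

## 4. Greedy sink elimination (GSE)

**Definition 4.1.** (Nesting degree) A node $y$ is *nested* if $\mathrm{Pa}(y)\subseteq \mathrm{Fa}(a)$ for some $a\in\mathrm{Pa}(y)$. The *nesting degree* $k(\mathcal G)$ is the largest in-degree of a nested node, or zero if there is none. We write $k=k(\mathcal G_0)$.

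The nesting degree never exceeds the maximum in-degree. It is at most one if the skeleton has no triangle. This includes all bipartite graphs and all networks whose edges join consecutive layers.

**Definition 4.2.** (Cancellation) Let $R$ be an independent set of $\mathcal G^m$, and let $a-b$ be an edge of $\mathcal G^m$ with $a,b\notin R$. Then $R$ *cancels* $a-b$ if

1. every family containing $a$ and $b$ is the family of a node in $R$, and
2. every node in $R\cap N(a)\cap N(b)$ is a sink.

In this case $R\cap N(a)\cap N(b)$ is a nonempty set of sinks. A cancelling set may have to be large. In a fully connected layered network, it must contain the whole last layer. We show that a short list of candidates nevertheless suffices.

**Definition 4.3.** (Candidate sets) For an undirected graph $\mathcal I$, let $Z$ be the set of simplicial nodes that have no simplicial neighbor. The collection $\mathfrak R(\mathcal I)$ consists of $Z$ and, for every simplicial node $u$, the sets $\{u\}$ and $Z\,\triangle\,\{u\}$. Here $\triangle$ denotes the symmetric difference.

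All candidate sets are independent, and there are at most $2p+1$ of them.

**Theorem 4.1.** *Let $\mathcal G$ be a DAG.*

*(a) In the setting of Definition 4.2, $R$ cancels $a-b$ if and only if $a$ and $b$ are d-separated by the nodes outside $R\cup\{a,b\}$.*

*(b) If every sink has a parent and no sink is nested, then some $R\in\mathfrak R(\mathcal G^m)$ cancels an edge.*

Hence, if no candidate set cancels an edge, there is a sink with at most $k(\mathcal G)$ parents. We then use the following version of the removability test of Mokhtarian et al. [2021].

**Definition 4.4.** (Removable node) Let $c_0=v$, and let $c_1,\dots,c_r$ be the children of $v$ in a topological order. Then $v$ is *removable* if $\mathrm{Pa}(c_i)=\mathrm{Fa}(c_{i-1})$ for $i=1,\dots,r$.

Sinks are removable, and so are nodes with $|N(v)|\le1$.

**Lemma 4.1.** *(a) If $v$ is removable, then $N[v]=\mathrm{Fa}(c_r)$. Moreover, deleting $v$ and reattaching it as a sink with parents $N(v)$ gives a Markov equivalent DAG.*

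*(b) A node $v$ is removable if and only if there is no set $D$ with $v\in D\subseteq N[v]$ in which two nodes are d-separated by the rest of $D$.*

### 4.1. The GSE algorithm

**Algorithm 4.1** (GSE).

*Input:* the data, a threshold $\tau$, and an estimate $\mathcal I$ of the CIG.

Set $A=V$. While $A\ne\emptyset$, carry out the following steps, with neighborhoods and distances taken in the current $\mathcal I$.

1. For each $R\in\mathfrak R(\mathcal I)$, each $y\in R$ and each pair $a,b\in N(y)$, let $D$ be the set of nodes outside $R$ within distance two of $\{a,b\}$. If $|\hat\rho^D_{ab}|\le\tau$, mark $y$ and record that $R$ cancels $a-b$.
2. If a node was marked in this iteration, let $v$ be the marked node with the smallest label. Otherwise, examine the nodes by increasing degree, breaking ties by label. Let $v$ be the first node such that either $|N(v)|\le1$, or $|\hat\rho^D_{ab}|>\tau$ for all $D$ with $v\in D\subseteq N[v]$ and all pairs $a,b\in D$. Stop with failure if there is no such node.
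3. Declare $N(v)$ to be the parents of $v$. Delete from $\mathcal I$ the edges recorded in this iteration as cancelled by $\{v\}$. Then delete $v$ from $\mathcal I$ and from $A$.

*Output:* the CPDAG of the declared DAG.

### 4.2. Soundness of the oracle version

The *oracle version* starts from $\mathcal G_0^m$ and replaces the test $|\hat\rho^D_{ab}|\le\tau$ by the corresponding d-separation in $\mathcal G_0$. Its run depends only on the labeled graph.

**Theorem 4.2.** (Soundness) *The oracle version returns $\mathcal C_0$ after $O(p^4+p^2k^22^k)$ distinct queries. In every iteration:*

1. *$\mathcal I=\mathcal G_0[A]^m$, and the d-separations of $\mathcal G_0$ within $A$ are those of $\mathcal G_0[A]$;*
2. *every node of $A$ with a parent outside $A$ has at most $k$ parents in $\mathcal G_0$;*
3. *the selected node is removable in $\mathcal G_0[A]$, and the search by degree examines only nodes of degree at most $k$.*

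## 5. Consistency of GSE with random edge weights

### 5.1. Arbitrary graphs

We fix $\mathcal G_0$, a scale parameter $M\ge2$ and an error probability $\eta\in(0,1)$. We make the following assumptions.

**(B1)** (error variances) $M^{-1}\le\sigma_v\le M$ for all $v$.

**(B2)** (random weights) The weights of the edges of $\mathcal G_0$ are independent, with densities bounded by $M$.

Let $\mathcal B$ be the event that all weights satisfy $M^{-1}\le|\beta_{vu}|\le M$, and that $\Sigma_{vv}\le M^2$ for every node with at most $k$ parents. The parameter $M$ may grow with $p$. The other variances, and the condition number of $\Sigma$, may be exponentially large.

Probabilities refer to both the weights and the data. We always use the threshold
$$\tau=(n^{-1}\log p)^{1/3},$$
so the algorithm needs no knowledge of $k$, $M$ or the weight distributions. The letter $C$ denotes a sufficiently large absolute constant.

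**Theorem 5.1.** *Assume (B1) and (B2). Start GSE from the graph that joins $a$ and $b$ when $|\hat\rho^V_{ab}|>\tau$. If*
$$n\ge(2^kpM/\eta)^C,$$
*then with probability at least $1-\eta-\mathbb P(\mathcal B^c)$, GSE returns $\mathcal C_0$ in time polynomial in $n$, $p$ and $2^k$.*

This procedure is invariant under rescaling of the variables, so it draws no information from their variances.

Most of the dependence on $p$ comes from degrees and short cycles. Let $\Delta$ be the maximum degree of $\mathcal G_0$. Let $c$ be the number of nodes that lie on a cycle of length at most six in its skeleton, and put
$$\Gamma=2^k(\Delta+1)(c+1)M/\eta.$$

**Theorem 5.2.** (High-dimensional consistency) *Assume (B1), (B2) and $n\ge\Gamma^C\log p$.*

*(a) The conclusion of Theorem 5.1 holds for GSE started from $\mathcal G_0^m$.*

*(b) If $\mathcal B$ also requires $\Sigma_{vv}\le M^2$ for all $v$, then the conclusion holds for GSE started from a CIG estimate that is computed by linear programming.*

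Both theorems rest on the next result, which replaces the assumption of strong faithfulness. We call the following random variables *relevant entries*, where $A$ ranges over the sets of the oracle run.

- **(E1)** $\Theta^A_{ab}$, for the edges $a-b$ of $\mathcal G_0[A]^m$.
- **(E2)** $\Theta^{A\setminus R}_{ab}$, for the triples $(R,a,b)$ of step 1 in which $R$ does not cancel $a-b$.
- **(E3)** $\Theta^D_{ab}$, for the triples $(D,a,b)$ tested in step 2 for the selected node $v$, when $|N(v)|\ge2$.

**Proposition 5.1.** *Under (B1) and (B2), the probability that $\mathcal B$ holds and some relevant entry has absolute value at most $\Gamma^{-C}$ is at most $\eta/2$.*

### 5.2. Random graphs

We now take an unknown ordering of the nodes and include each forward edge $u\to v$ independently with probability $q_{uv}$.

**Corollary 5.1.** *Suppose that $q_{uv}\le1-\delta$ for all $u,v$, where $\delta>0$. Suppose that, given the graph, (B1) and (B2) hold and the weights lie in $[-1,1]$. Assume that either*

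1. *all $q_{uv}$ are equal, or*
2. *$\mathrm E[\Sigma_{vv}]\le M^2$ for all $v$.*

*If $n\ge(pM/\eta)^{C/\delta}$, then with probability at least $1-\eta$, the procedure of Theorem 5.1 returns $\mathcal C_0$ in time polynomial in $n$.*

The first case covers Erdős–Rényi DAGs with up to order $p^2$ edges, without any normalization of the weights. The second case allows arbitrary $q_{uv}\le 1-\delta$. For example, one may start from any DAG and delete each edge with probability $\delta$.

The simulation design of Nandy et al. [2018] needs far fewer observations.

**Corollary 5.2.** *Let $q_{uv}=d/p$ for a fixed $d$. Let the weights be independent and uniform on $(-1,-0.1)\cup(0.1,1)$, and let $\sigma_v^2\in[1,2]$. If $n\ge(\log p)^C$, then the procedure of Theorem 5.2(b) returns $\mathcal C_0$ in polynomial time with probability tending to one as $p\to\infty$.*

### 5.3. Discussion on the nesting degree

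No method can avoid exponential dependence on $k$, whatever its running time.

**Theorem 5.3.** *There is a $\gamma>0$ such that, for all large $p$, there is a finite collection of DAGs on $p$ nodes, each equipped with random parameters, with the following properties.*

1. *With probability tending to one over the error variances, (B1) and (B2) hold conditionally on them with $M=p^3$. Moreover, $\mathbb P(\mathcal B)\to1$.*
2. *If $n\le2^{\gamma p}$, every estimator of the CPDAG has error probability at least $1/10$ for some DAG in the collection.*

Since $k<p$, the factor $2^k$ in Theorem 5.1 cannot be replaced by $2^{o(k)}$.

## 6. Discussion

Strong faithfulness asks that exponentially many partial correlations stay away from zero, and random weights violate this. We have shown that a list of length polynomial in $p$ and $2^k$ suffices to find the CPDAG. Each entry on the list is determined by the graph and is supported by a short path. For random weights, the required lower bounds can therefore be proved.

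Our results have three limitations. First, they hold for most weights and not for all. Some restriction is necessary, since uniform consistency is impossible under faithfulness alone [Robins et al., 2003]. Second, our proof gives a large exponent $C$. It separates polynomial from exponential sample sizes but does not predict practical performance. Third, the results concern GSE, and we do not prove that GES or ARGES shares them.

Two questions remain for future work. One is the optimal exponent for Erdős–Rényi graphs. The other is whether polynomially many observations suffice for every DAG whose CPDAG has bounded undirected cliques, even if its nesting degree is large.

## Appendix A. Proofs for Sections 3 and 4

**Proof of Proposition 3.1.** We use the following case of Lueker [1998, Corollary 3.3]. Suppose that $\xi_1,\dots,\xi_m$ are i.i.d., bounded and symmetric, with a density bounded below near zero. Then, with probability tending to one, every point of $[-1,1]$ is within an exponentially small distance of a subset sum.

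The products $\beta_{j1}\beta_{j2}$ have density $\frac12\log(1/|z|)$ on $[-1,1]$, so this applies to them. Since $\Theta^D_{11},\Theta^D_{22}\ge1$, the first claim follows.

Fix such weights and such a set $D$. If the PC algorithm keeps all true edges, it has tested $\rho^D_{12}=0$ and rejected. The statistic is distributed as a sample correlation of $n-|D|+2$ bivariate observations. Its Kullback–Leibler divergence from the null distribution is therefore $O(ne^{-2\gamma p})=o(1)$. By Pinsker's inequality, the test rejects with probability at most $\alpha+o(1)$. ∎

**Proof of Theorem 4.1.** (a) Let $R_0$ be the set of sinks in $R$. Every other node of $R$ has a child, and this child lies outside $R$. So the smallest ancestral set containing the complement of $R$ is the complement of $R_0$. The d-separation thus holds if and only if the moral graph of $\mathcal G-R_0$ has no path from $a$ to $b$ with all inner nodes in $R\setminus R_0$.

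As $R$ is independent, such a path has at most one inner node. Also, deleting $R_0$ changes no moral edge at $R\setminus R_0$. So there is no such path exactly when every family containing $a$ and $b$ belongs to a node of $R_0$, and no node of $R\setminus R_0$ is adjacent to both. This is Definition 4.2.

(b) Fix a topological order, and let $a$ be the last node that is not a sink. Its children form a nonempty set $Y$ of sinks. No $y\in Y$ is nested, so each has a parent $b\notin\mathrm{Fa}(a)$. Any such $b$ precedes $a$. Hence the families containing both $a$ and $b$ are those of their common children, and these lie in $Y$.

*Case 1: some $y\in Y$ has a simplicial neighbor $u\notin\mathrm{Pa}(a)$.* Then $N[u]=N[y]=\mathrm{Fa}(y)$. If $u\neq a$, take $b=u$. If $u=a$, take any $b\in\mathrm{Pa}(y)\setminus\mathrm{Fa}(a)$. Every common child of $a$ and $b$ is a sink in $N[u]=\mathrm{Fa}(y)$, and so equals $y$. Thus $\{y\}$ cancels $a-b$.

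*Case 2: all simplicial neighbors of nodes in $Y$ lie in the set $U$ of simplicial parents of $a$.* The nodes of $U$ are pairwise adjacent, so they share one closed neighborhood. This is a clique and contains at most one sink. Hence at most one node of $Y$ lies outside $Z$.

If there is such a node $y_0$, it is adjacent to all of $U$, so $U\cap Z=\emptyset$. We then put $R=Z\cup\{y_0\}$. Otherwise we put $R=Z\setminus U$, noting that $|U\cap Z|\le1$. Either way,
$$R\in\mathfrak R(\mathcal G^m),\qquad Y\subseteq R,\qquad R\cap\mathrm{Pa}(a)=\emptyset.$$

Choose $y\in Y$ and $b\in\mathrm{Pa}(y)\setminus\mathrm{Fa}(a)$. Since $R$ is independent, it contains no parent of a node in $Y$. Therefore $a,b\notin R$ and $R\cap N(a)=Y$. So $R$ cancels $a-b$. ∎

**Proof of Lemma 4.1.** (a) The families containing $v$ are the increasing sets $\mathrm{Fa}(c_i)$, so $N[v]=\mathrm{Fa}(c_r)$. Reverse $v\to c_1,\dots,v\to c_r$ in this order. After $i$ reversals, the family of $v$ is the original $\mathrm{Fa}(c_i)$, so the next edge is covered. At the end, $v$ is a sink with parents $N(v)$, and no other edge has changed.

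(b) Let $v$ be removable and $v\in D\subseteq N[v]$. The last of $c_0,\dots,c_r$ that lies in $D$ has all other nodes of $D$ as parents. So any two nodes of $D$ are joined by an edge or have a common child in $D$, and they are d-connected given the rest of $D$.

Conversely, let $i$ be the first index for which $\mathrm{Pa}(c_i)$ differs from $F=\mathrm{Fa}(c_{i-1})$. Suppose that there is a node $u\in\mathrm{Pa}(c_i)\setminus F$. The nodes preceding $c_i$ form an ancestral set, and in its moral graph the neighbors of $v$ are $F\setminus\{v\}$. So $F\setminus\{v\}$ d-separates $v$ and $u$, and we take $D=F\cup\{u\}$.

Otherwise $\mathrm{Pa}(c_i)$ is a proper subset of $F$. For $x\in F\setminus\mathrm{Pa}(c_i)$, the set $F\setminus\{x\}$ then d-separates $c_i$ and $x$, and we take $D=F\cup\{c_i\}$. ∎

**Proof of Theorem 4.2.** Properties 1 and 2 hold for $A=V$. Assume them for the current $A$.

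We first justify the local sets of step 1. For all weights, $X_A$ is Markov with respect to $\mathcal G_0[A]$. So $\Theta^A_{RR}$ is diagonal when $R$ is independent, and
$$\Theta^{A\setminus R}_{ab}=\Theta^A_{ab}-\sum_{y\in R}\Theta^A_{ay}\Theta^A_{by}/\Theta^A_{yy}.\tag{1}$$
Rows $a$ and $b$ of $\Theta^{A\setminus R}$ therefore vanish outside the set $D$ of step 1, which gives
$$\rho^D_{ab}=\rho^{A\setminus R}_{ab}.\tag{2}$$
Applying (2) to faithful weights shows that the two corresponding d-separations agree. By Theorem 4.1(a), step 1 records exactly the cancellations by candidate sets, and every marked node is a sink.

If no node is marked, Theorem 4.1(b) gives a sink of $\mathcal G_0[A]$ that is nested or has no parents. If this sink has lost a parent, property 2 shows that it has at most $k$ parents. If not, it is nested or parentless in $\mathcal G_0$, and the same bound holds. Property 3 now follows from Lemma 4.1(b).

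Let $v$ be the selected node. By Lemma 4.1(a), the d-separations within $A\setminus\{v\}$ are those of $\mathcal G_0[A\setminus\{v\}]$. A moral edge between other nodes disappears exactly when $\mathrm{Fa}(v)$ is the only family containing it. For removable $v$, this forces $v$ to be a sink, and so is equivalent to cancellation by $\{v\}$. Thus property 1 is preserved.

If $v$ has a child $w$, then $v$ was not marked, and $\mathrm{Fa}(w)\cap A\subseteq N[v]$. So $w$ has at most $k$ parents when it first loses one, and property 2 is preserved.

Finally, attaching a sink with the same parents to two equivalent DAGs gives equivalent DAGs. Lemma 4.1(a) and backward induction therefore show that the declared DAG is equivalent to $\mathcal G_0$. Each iteration uses $O(p^3+pk^22^k)$ distinct queries. ∎

## Appendix B. Proof of Proposition 5.1

Fix a topological order of $\mathcal G_0$, and recall that the oracle run is not random. Put $K=(\Delta+1)M^4$. On $\mathcal B$, for all $v\in D\subseteq V$,
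$$\Theta^D_{vv}\le\Theta^V_{vv}=\sigma_v^{-2}+\sum_{w:\,v\to w}\beta_{wv}^2\sigma_w^{-2}\le K.\tag{3}$$

### B.1. Regression rows

For $P\subseteq\mathrm{Pa}(w)$, regress $X_w$ on $X_P$, with coefficients $g_u$ and residual standard deviation $s$. Define the *row* $\ell$ by $\ell(w)=1/s$, by $\ell(u)=-g_u/s$ for $u\in P$, and by zero elsewhere.

Let $\mathcal F$ be generated by the weights into nodes preceding $w$ and by the $\beta_{wu}$ with $u\notin P$. The differences $g_u-\beta_{wu}$ and the value $s$ are obtained by regressing $\sum_{u\notin P}\beta_{wu}X_u+\sigma_w\epsilon_w$ on $X_P$. They are therefore $\mathcal F$-measurable. This gives the following fact.

> (∗) Given $\mathcal F$, the entries $\ell(u)$, $u\in P$, are independent with densities at most $Ms$. All rows of earlier nodes are $\mathcal F$-measurable.

For a set $A$ of the oracle run, let $\ell_w$ be the row with $P=\mathrm{Pa}(w)\cap A$. By property 1 of Theorem 4.2,
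$$\Theta^A=\sum_{w\in A}\ell_w\ell_w^T.\tag{4}$$
On $\mathcal B$, each of these rows has $s\le M$. Indeed, either $s=\sigma_w$, or $w$ has at most $k$ parents by property 2, and then $s^2\le\Sigma_{ww}\le M^2$.

Below, families, children and sinks refer to $\mathcal G_0[A]$ unless stated otherwise.

### B.2. Bounds for a single entry

**Lemma B.1.** *Let $0<\varepsilon\le M^{-2}$ and $0<\varepsilon_1\le1$. Let $\mathcal E$ be the event that all entries (E1) exceed $\varepsilon_1$ in absolute value.*

*(a) An entry $f$ of type (E1) or (E3) satisfies $\mathbb P(\mathcal B,\ |f|\le\varepsilon)\le4M^2\sqrt\varepsilon$.*

*(b) An entry $f$ of type (E2) satisfies $\mathbb P(\mathcal B\cap\mathcal E,\ |f|\le\varepsilon)\le5K^3\sqrt\varepsilon/\varepsilon_1$.*

*Proof.* (a) We first write
$$f=F+\ell(a)\ell(b),\tag{5}$$
where $\ell$ is a row of a node $w$ with $a,b\in P\cup\{w\}$, the term $F$ is $\mathcal F$-measurable, and $s\le M$ on $\mathcal B$.

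For (E1), use (4) and let $w$ be the last node whose family contains $a$ and $b$.

For (E3), the proof of Lemma 4.1(b) gives a node $w\in D$ with $P=D\setminus\{w\}\subseteq\mathrm{Pa}(w)$. Then $\Theta^D$ is the sum of $\ell\ell^T$ and the matrix $\Theta^P$ padded with zeros. The family of $w$ lies in $N[v]$. By properties 2 and 3, $w$ thus has at most $k$ parents in $\mathcal G_0$, so $s\le M$ on $\mathcal B$.

Now assume $a\ne w$, and condition on $\mathcal F$ with $s\le M$. By (∗), the event $|\ell(b)|<\sqrt\varepsilon$ has probability at most $2M^2\sqrt\varepsilon$. It is impossible if $b=w$. When it fails, $|f|\le\varepsilon$ confines $\ell(a)$ to an interval of length at most $2\sqrt\varepsilon$. This proves (a).

(b) Write $\Theta=\Theta^A$. Let $R_1$ be the set of nodes in $R\cap N(a)\cap N(b)$ that are not sinks. Let $J$ be the set of nodes whose family contains $a$ and $b$, excluding the sinks in $R$. For a sink $y$, the term subtracted in (1) equals $\ell_y(a)\ell_y(b)$. Hence
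$$f=\sum_{j\in J}\ell_j(a)\ell_j(b)-\sum_{y\in R_1}\Theta_{ay}\Theta_{by}/\Theta_{yy}.\tag{6}$$

Since $R$ does not cancel $a-b$, the sets $J$ and $R_1$ are not both empty. Let $w$ be the last node that lies in $J$ or has a parent in $R_1$. Then (6) involves no row of a node after $w$. If $w$ has no parent in $R_1$, then (5) holds and the bound of (a) applies.

Otherwise, since $R$ is independent, $w$ has exactly one parent $y\in R_1$. Put
$$x=\ell_w(y),\qquad t=\Theta_{yy}-x^2,\qquad \alpha_i=\Theta_{iy}-x\,\ell_w(i)\quad(i=a,b).$$
By (4), the quantities $t,\alpha_a,\alpha_b$ depend only on earlier rows, and $t\ge\ell_y(y)^2>0$.

Condition on $\mathcal F$ and on all entries of $\ell_w$ other than $x$. Substitute $x=\sqrt t\tan\theta$ with $|\theta|<\pi/2$. For $i=a,b$,
$$\frac{\Theta_{iy}}{\sqrt{\Theta_{yy}}}=\frac{\alpha_i}{\sqrt t}\cos\theta+\ell_w(i)\sin\theta=r_i\cos(\theta-\theta_i),\tag{7}$$
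where $r_i\ge0$ and $\theta_i$ do not depend on $x$. Only the subtracted term for $y$ in (6) depends on $x$. So, for some $F'$ that is fixed by the conditioning,
$$f=F'-\tfrac12r_ar_b\cos(2\theta-\theta_a-\theta_b).$$

On $\mathcal B\cap\mathcal E$ we have $s\le M$ and $t\ge M^{-2}$. By (3) and (7), we also have $r_a,r_b\ge\varepsilon_1/\sqrt K$. These inequalities do not involve $x$, so we may assume them.

The event $|f|\le\varepsilon$ then confines the cosine to an interval of length $h=4K\varepsilon/\varepsilon_1^2$. We have $|\cos\psi-\cos\psi'|\ge2(\psi-\psi')^2/\pi^2$ on $[0,\pi]$. So the event confines $\theta$ to a set of measure at most $\pi\sqrt{h/2}$.

On $\mathcal B$ we have $t+x^2\le K$, and in this range $dx/d\theta=(t+x^2)/\sqrt t\le KM$. The conditional density of $x$ is at most $M^2$. The probability is therefore at most
$$M^3K\pi\sqrt{2K\varepsilon}/\varepsilon_1\le5K^3\sqrt\varepsilon/\varepsilon_1.\qquad∎$$

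### B.3. Entries away from short cycles

Let $V_6$ be the set of the $c$ nodes on cycles of length at most six. Call a node *exposed* if its closed neighborhood in $\mathcal G_0^m$ meets $V_6$. The degrees of $\mathcal G_0^m$ are at most $\Delta^2$, so at most $c(\Delta^2+1)$ nodes are exposed.

**Lemma B.2.** *If $a$ is not exposed, then on $\mathcal B$ every entry of type (E1) or (E2) for a pair $a,b$ has absolute value at least $K^{-3}$.*

*Proof.* We use three observations.

1. Two nodes that share two families lie on a cycle of length at most four.
2. Three nodes that are pairwise adjacent in the moral graph, but share no family, lie in $V_6$. Indeed, the three pairs lie in three distinct families. Each pair is joined by a path of at most two edges that point into the child of its family. These paths have no common edge, so they form a closed trail of length at most six.
3. If $w$ has lost a parent $v$ and still has a parent, its remaining family lies in $V_6$. Indeed, by Definition 4.4, each remaining parent forms a triangle with $v$ and $w$.

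By observation 3, on $\mathcal B$ we have $|\ell_w(u)|\ge M^{-2}$ whenever $u\in\mathrm{Fa}(w)\setminus V_6$. By observation 1, exactly one family $\mathrm{Fa}(w)$ contains $a$ and $b$. So $|\Theta^A_{ab}|=|\ell_w(a)\ell_w(b)|\ge M^{-4}$, which settles (E1).

For (E2), there is a node $y\in R\cap N(a)\cap N(b)$. It lies in $\mathrm{Fa}(w)$ by observation 2, and it is unique because $R$ is independent. It is not a sink, since otherwise $y=w$ and $R$ would cancel $a-b$. Equation (1) and observation 1 give
$$f=\ell_w(a)\ell_w(b)\,\frac{\Theta^A_{yy}-\ell_w(y)^2}{\Theta^A_{yy}}.$$
The node $y$ lies in a second family, so the numerator is at least $M^{-4}$. Thus $|f|\ge M^{-8}/K\ge K^{-3}$. ∎

### B.4. The union bound

Fix an exposed node $a$, and let $H$ be the set of nodes within distance seven of $a$ in the skeleton of $\mathcal G_0$. The set $A\cap H$ determines $N(a)$, the set $Z\cap N(a)$, and all rows that involve a node of $N[a]$. By (1) and (4), an entry of type (E1) or (E2) at $a$ is therefore determined, as a random variable, by $A\cap H$, $b$ and $R\cap N(a)$.

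Since $A$ decreases, $A\cap H$ takes at most $(\Delta+1)^7$ nonempty values. For each of them, there are at most $\Delta^2$ choices of $b$ and $2\Delta^2+2$ choices of $R\cap N(a)$.

Next, a node $v$ that contributes entries (E3) lies in $V_6$. If it has a child, it lies on a triangle. If it is a sink, then $\{v\}$ cancels no edge, so any two of its parents share a second family. Hence there are at most $c\,2^k(k+1)^2$ entries (E3).

In total, at most $\Gamma^{C_1}$ distinct entries are not covered by Lemma B.2, where $C_1$ is an absolute constant. Note that $\Gamma\ge2$, $K\le\Gamma^4$ and $\eta\ge1/\Gamma$.

Choose $\varepsilon_1=\Gamma^{-C_2}<K^{-3}$ with $C_2$ large. Lemmas B.1(a) and B.2 give $\mathbb P(\mathcal B\setminus\mathcal E)\le\eta/4$. Then choose $\varepsilon=\Gamma^{-C_3}\le\varepsilon_1$ with $C_3$ so large that the bounds of Lemma B.1 for the remaining entries sum to at most $\eta/4$. ∎

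## Appendix C. Proofs of the consistency results

**Proof of Theorems 5.1 and 5.2.** Let $\varepsilon$ be the lower bound from Proposition 5.1. Condition on weights for which $\mathcal B$ holds and all relevant entries exceed $\varepsilon$ in absolute value. By (2) and (3), the corresponding partial correlations exceed $\varepsilon/K$ in absolute value. Under either sample size condition, $\tau$ is at most any prescribed power of $1/\Gamma$ once $C$ is large enough. In particular, $2\tau<\varepsilon/K$.

Put $m=p$ for Theorem 5.1 and $m=\min\{p,2(\Delta^2+1)^2\}$ for Theorem 5.2. Every set $D$ in the oracle run has at most $m$ elements.

For $m$-dimensional isotropic Gaussian data, the sample covariance matrix is within $C'\sqrt{(m+z)/n}$ of the identity in spectral norm, with probability at least $1-2e^{-z}$. This holds whenever the bound is at most one [Vershynin, 2018, Theorem 4.6.1]. We apply it to the whitened $X_D$ for all $D$ of size $m$, with $z=m\log p+\log(4/\eta)$. Since $n\tau^2=\tau^{-1}\log p$, with probability at least $1-\eta/2$,
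$$(1-\tau/8)\Sigma_{DD}\preceq\hat\Sigma_{DD}\preceq(1+\tau/8)\Sigma_{DD}\quad\text{for all }|D|\le m.\tag{8}$$
Inverting (8) gives $|\hat\Theta^D_{ab}-\Theta^D_{ab}|\le(\tau/4)(\Theta^D_{aa}\Theta^D_{bb})^{1/2}$, also for $a=b$. Hence $|\hat\rho^D_{ab}-\rho^D_{ab}|\le\tau$.

Suppose that GSE starts from $\mathcal G_0^m$ and has agreed with the oracle run so far. All tests of step 1 are then answered correctly. In step 2, each node rejected by the oracle has a partial correlation equal to zero, so it is rejected again. The node selected by the oracle passes all its tests. By induction the two runs agree, and Theorem 4.2 gives the output and the running time. This proves Theorem 5.2(a).

For Theorem 5.1, the entries (E1) with $A=V$, together with (8), show that the starting graph equals $\mathcal G_0^m$.

For Theorem 5.2(b), we use the estimator of Cai et al. [2011]. Let $\hat\theta_j$ minimize $\|\theta\|_1$ subject to $\|\hat\Sigma\theta-e_j\|_\infty\le\sqrt\tau$. Join $u\ne j$ when $|\hat\theta_j(u)|>\tau^{1/4}$.

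The columns $\theta_j$ of $\Theta^V$ have $\ell_1$-norm at most $L=(\Delta^2+1)K$. By (8), the entries of $\hat\Sigma-\Sigma$ are at most $\tau M^2\le\sqrt\tau/L$ in absolute value. So $\theta_j$ is feasible, $\|\hat\theta_j\|_1\le L$, and
$$\|\hat\theta_j-\theta_j\|_\infty=\|\Theta^V(\Sigma\hat\theta_j-e_j)\|_\infty\le2L\sqrt\tau<\tau^{1/4}<\varepsilon/2.$$
The estimated graph therefore equals $\mathcal G_0^m$. ∎

**Proof of Corollary 5.1.** Number the nodes in their true order, and put $k_0=\lceil\delta^{-1}\log(p/\eta)\rceil$. A node $y$ is nested only if its last parent is a child of all its other parents. These edges are independent of $\mathrm{Pa}(y)$. Hence
$$\mathbb P(k>k_0)\le p(1-\delta)^{k_0}\le\eta.$$
By (B2), all weights are at least $\eta/(p^2M)$ in absolute value, except with probability at most $\eta$.

It remains to bound the variances. In case 2, Markov's inequality gives $\Sigma_{vv}\le pM^2/\eta$ for all $v$, except with probability at most $\eta$.

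In case 1, let $q$ be the edge probability. We have $\Sigma_{vv}^{1/2}\le M+\sum_{u\in\mathrm{Pa}(v)}\Sigma_{uu}^{1/2}$, so induction gives $\mathrm E[\Sigma_{vv}^{1/2}]\le M(1+q)^{v-1}$. Except with probability at most $\eta$, all nodes with $q(v-1)\le8k_0$ therefore satisfy $\Sigma_{vv}^{1/2}\le pMe^{8k_0}/\eta$. By Chernoff's bound, each other node has at most $k_0$ parents with probability at most $e^{-3k_0}\le\eta/p$.

In both cases, $k\le k_0$ and $\mathcal B$ hold with probability at least $1-4\eta$, once $M$ is replaced by $(pM/\eta)^{C'/\delta}$. We apply Theorem 5.1 conditionally on the graph, and finally replace $\eta$ by $\eta/5$. ∎

**Proof of Corollary 5.2.** First moment bounds show that, with probability tending to one, $\Delta\le\log p$, $c\le\log p$, and no four nodes span five edges. The last property implies $k\le2$.

To bound $\Sigma_{vv}$, reveal the ancestors of $v$ in reverse topological order. If $T$ ancestors have been found, counting $v$, the next node has $\mathrm{Bin}(T,d/p)$ edges into them. Each step therefore multiplies the expectation of $T(T+1)\cdots(T+r-1)$ by at most $1+rd/p$. The final count thus satisfies $\mathrm E[T^r]\le r!\,e^{rd}$. Taking $r=\lceil2\log p\rceil$ gives $T\le re^{d+1}$, except with probability at most $p^{-2}$.

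While this bound holds, the probability that two steps reveal two or more edges, or that one step reveals three or more, is $O(p^{-2}\log^4p)$. If neither occurs, each ancestor has at most two directed paths to $v$, and so $\Sigma_{vv}\le8T$.

A union bound over $v$ shows that Theorem 5.2(b) applies with $M=\log p$ and $\eta=1/\log p$. ∎

## Appendix D. Proof of Theorem 5.3

**The models.** Let $m=2p$, and let $\xi_v\sim N(0,I_m/m)$, $v\in V$, be independent. Let $\Theta$ be their Gram matrix. For any ordering of $V$, Gram–Schmidt orthogonalization from the last node to the first gives $\Theta=L^TL$ with $L$ lower triangular.

By the Bartlett decomposition [Muirhead, 1982], the entries of $L$ are independent, and those below the diagonal are $N(0,1/m)$. Put $\sigma_w=1/L_{ww}$ and $\beta_{wu}=-L_{wu}/L_{ww}$. This gives a model $P_0$ on a complete DAG, with precision matrix $\Theta$.

Fix two nodes $a,b$, and let $W=V\setminus\{a,b\}$. Choose a collection $\mathcal T$ of at least $2^{\gamma p}$ subsets of $W$ such that $|T'\setminus T|\ge p/10+2$ for all distinct $T,T'\in\mathcal T$. For small $\gamma$, random subsets have this property by Hoeffding's inequality.

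For $T\in\mathcal T$, use the ordering $(W\setminus T,a,b,T)$ and multiply $L_{ba}$ by a number $\varepsilon\in[0,1]$. Call the resulting model $P_T^\varepsilon$. Our collection consists of $P_0$ and the models $P_T^0$, whose DAGs lack the edge $a\to b$.

With probability tending to one, the singular values of $L$ lie in $[1/4,2]$, we have $|L_{ba}|\le1/8$, and all nonzero weights exceed $p^{-3}$ in absolute value. Given such error variances, the weights are independent Gaussian variables with densities $O(\sqrt p)$. This gives the first claim.

**A second moment bound.** Let $u_T$ be the normalized component of $\xi_b$ orthogonal to $\{\xi_v:v\in T\}$. Then $L_{ba}=\langle u_T,\xi_a\rangle$. So $P_T^\varepsilon$ is obtained by giving $\sqrt m\,\xi_a$, conditionally on the other vectors, the covariance matrix $I-(1-\varepsilon^2)u_Tu_T^T$.

For $\varepsilon>0$, let $\Lambda_T$ be the likelihood ratio of these vectors with respect to $P_0$. A Gaussian integral over $\xi_a$ gives
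$$\mathrm E_0[\Lambda_T\Lambda_{T'}]=\mathrm E_0\Big[\big(1-(1-\varepsilon^2)^2\langle u_T,u_{T'}\rangle^2\big)^{-1/2}\Big].$$
For $T=T'$, this is at most $1/\varepsilon$.

For $T\neq T'$, consider the span of $\{\xi_v:v\in T'\setminus T\}$, and let $r$ be its dimension. This span is uniformly distributed, independent of $u_T$, and orthogonal to $u_{T'}$. Hence $1-\langle u_T,u_{T'}\rangle^2$ is at least the squared length of the projection of $u_T$ onto it. This squared length is $\mathrm{Beta}(r/2,(m-r)/2)$, and its reciprocal has mean $(m-2)/(r-2)\le20$. By Jensen's inequality, $\mathrm E_0[\Lambda_T\Lambda_{T'}]<5$.

Take $\varepsilon=1/|\mathcal T|$. The average $\bar\Lambda$ of the $\Lambda_T$ then satisfies $\mathrm E_0[\bar\Lambda^2]\le6$.

**Conclusion.** Suppose that an estimator has error probability below $1/10$ under $P_0$. Let $\varphi$ be its probability of returning an incomplete graph, as a function of the precision matrix. By the Cauchy–Schwarz inequality, $\mathrm E_0[\bar\Lambda\varphi]\le\sqrt{0.6}<0.78$. So $\mathrm E_T^\varepsilon[\varphi]<0.78$ for some $T$.

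Given $L$, the models $P_T^0$ and $P_T^\varepsilon$ differ only in one coefficient of the equation for $X_b$. The Kullback–Leibler divergence between their samples is $n\varepsilon^2L_{ba}^2\Sigma_{aa}/2$. Here $\Sigma_{aa}$ is independent of $L_{ba}$ and has the inverse Wishart mean $m/(m-p-1)$. The expected divergence is thus $n\varepsilon^2/(2p-2)$, which tends to zero for $n\le2^{\gamma p}$.

Pinsker's inequality now gives $\mathrm E_T^0[\varphi]<0.8$ for large $p$. The estimator therefore errs with probability at least $0.2$ under $P_T^0$. ∎
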